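\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CI}{\mathcal{I}}

\title{Matrix pentagons, Yangians and null polygonal Wilson loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $SU(4)$ matrix part of the pentagon operator product expansion of planar $\mathcal N=4$ super Yang--Mills theory, for all polygons, all $R$-charges and all flux tube states. For the hexagon we prove the integral formula proposed by Basso, Sever and Vieira. The main step is to show that the Watson and mirror equations have a unique rational solution up to normalization, and that it factorizes in a Gelfand--Tsetlin basis.
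\end{abstract}

\maketitle

\section{Introduction}

Null polygonal Wilson loops in planar $\mathcal N=4$ super Yang--Mills theory, and with them its scattering amplitudes, admit an expansion over the states of a flux tube \cite{AGMSV}. In the pentagon operator product expansion of Basso, Sever and Vieira \cite{BSV1,BSV2}, the polygon is cut into pentagons and a state passes from each pentagon to the next. The integrand has two factors. The \emph{abelian part} contains the coupling constant and has a product formula for all polygons \cite{BCCSV}. The \emph{matrix part} is a rational function of the rapidities, obtained by contracting the $SU(4)$ tensors attached to the pentagons.

Much less is known about the matrix part. For the hexagon, an integral formula was proposed in \cite{BSV3} for scalars and in \cite{BSV4} for all states. The latter paper defers the derivation, and the extension to other polygons, to a work which to our knowledge has not appeared. Belitsky \cite{Be} gave a recursive algorithm for the tensors and checked the integral formula on examples with fewer than ten particles. He left their uniqueness as an empirical observation, and pointed out that beyond the hexagon there was no formula for an arbitrary number of particles.

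Here we prove uniqueness, give a closed formula for every polygon, and prove the integral formula. We take the functional equations of the pentagon as our definition, and make no claim about the validity or convergence of the expansion itself. Overall signs depend on conventions, so we write $X\doteq Y$ if $X=\pm Y$ with a sign independent of the rapidities.

\subsection{Matrix pentagons}
We work with $SL_N$, the physical case being $N=4$. Set:
\[
\hbar=\sqrt{-1},\qquad h=N\hbar/2,\qquad [a]=\{1,\dots,a\},\qquad \bar a=N-a,\qquad \Lambda^a=\Lambda^a\BC^N .
\]
A \emph{particle} $(a,u)$ has a type $0\le a\le N$ and a rapidity $u$. For $N=4$ the types $0,1,2,3$ describe gluons, fermions, scalars and antifermions. A \emph{state} is a finite sequence of particles. We always write $A=((a_i,u_i))_i$ and $B=((b_j,v_j))_j$, and put $V_A=\bigotimes_i\Lambda^{a_i}$ and $|A|=\sum_i a_i$. When a state is reordered, each tensor factor stays attached to its particle.

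The product $\Lambda^a\otimes\Lambda^b$ is a sum of irreducible \emph{channels} $k=0,\dots,m$, where $m=\min(a,b,\bar a,\bar b)$. The Young diagram of channel $k$ has columns $\max(a,b)+k$ and $\min(a,b)-k$. Let $\mathsf P_k$ be its projector, and define:
\begin{equation}\label{eq:R}
d^{(k)}_{ab}(x)=\prod_{l=1}^k\Big(x-\hbar\big(\tfrac{|a-b|}2+l\big)\Big),\qquad d_{ab}=d^{(m)}_{ab},\qquad
R(x)=\sum_{k=0}^m(-1)^k\frac{d^{(k)}_{ab}(-x)}{d^{(k)}_{ab}(x)}\,\mathsf P_k .
\end{equation}
For two fermions $R(x)$ is Yang's $R$-matrix, and for two scalars it is the $O(6)$ $R$-matrix.

\begin{defn}\label{def:pentagon}
A pentagon is a family of $SL_N$-equivariant maps $\Pi(A|B):V_A\to V_B$, rational in the rapidities, with the following two properties. First, if $s_i$ exchanges the particles $i$ and $i+1$, the Watson equations hold:
\begin{equation}\label{eq:watson}
\begin{split}
\Pi(A|s_jB)&=R_{j,j+1}(v_j-v_{j+1})\,\Pi(A|B),\\
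\Pi(A|B)&=\Pi(s_iA|B)\,R_{i,i+1}(u_i-u_{i+1}).
\end{split}
\end{equation}
Second, the numerators
\[
\Phi(A|B)=\prod_{i<j}d_{a_ia_j}(u_i-u_j)\prod_{i<j}d_{b_ib_j}(v_j-v_i)\cdot\Pi(A|B)
\]
satisfy the mirror equations, in which $\Lambda^{\bar a}\cong(\Lambda^a)^*$ via the wedge product:
\begin{align}
\Phi((a,u),A\,|\,B)&\doteq\Phi(A\,|\,(\bar a,u-h),B),\label{eq:left}\\
\Phi(A,(a,u)\,|\,B)&\doteq\Phi(A\,|\,B,(\bar a,u+h+\hbar)).\label{eq:right}
\end{align}
\end{defn}

For $N=4$ the two shifts are $2\hbar$ and $3\hbar$, and for scalars these are the usual equations \cite{BSV2,Be}. For fermions, \cite{Be} uses \eqref{eq:watson} and \eqref{eq:left}, and conjectures one component of the tensor in place of \eqref{eq:right}. In Subsection \ref{sub:twisted} we show that this gives the same tensors.

A \emph{coloured particle} is a pair $p=(u,S)$ with $S\subset[N]$; its type is $|S|$. A \emph{colouring} of $A$ is a sequence $I=(p_i)$, where $p_i=(u_i,S_i)$ and $|S_i|=a_i$. Colourings of $B$ are written $J=(q_j)$, where $q_j=(v_j,T_j)$. Let $\wt S\in\BZ^N/\BZ(1,\dots,1)$ be the class of the indicator vector of $S$, and let $\wt I=\sum_i\wt S_i$. Colourings index the standard basis $e_I=\bigotimes_i e_{S_i}$ of $V_A$, as well as the Gelfand--Tsetlin basis $\xi_I$ recalled in Subsection \ref{sub:basis}.

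For $S=\{s_1<\dots<s_a\}$ and $T=\{t_1<\dots<t_b\}$ we set:
\begin{equation}\label{eq:zeta}
\hat\zeta_{S,T}(x)=\prod_{k=1}^a\prod_{l=1}^b\zeta_{s_kt_l}\Big(x+\hbar\big(\tfrac{b-a}2+k-l\big)\Big),\qquad
\zeta_{st}(x)=\begin{cases}x&s<t\\1&s=t\\ \hbar-x&s>t\end{cases}
\end{equation}
and $\zeta_{S,T}=\hat\zeta_{S,T}/\hat\zeta_{[a],[b]}$. This is a polynomial, of degree at most two if $N=4$ (Lemma \ref{lem:zeta}). For $p=(u,S)$ and $q=(v,T)$ let $\zeta(p,q)=\zeta_{S,T}(v-u)$. Finally, define:
\[
\zeta(I,J)=\prod_{i,j}\zeta(p_i,q_j),\qquad \CN(I)=\prod_{i\ne j}\zeta(p_i,p_j),\qquad
P(I|J)=\frac{\zeta(I,J)}{\prod_{i>j}\zeta(p_i,p_j)\prod_{i<j}\zeta(q_i,q_j)} .
\]

\begin{thm}\label{thm:pentagon}
For every $N\geq 2$, the formula
\begin{equation}\label{eq:Pi}
\Pi(A|B)\,\xi_I=\sum_{\wt J=\wt I}P(I|J)\,\xi_J
\end{equation}
defines a pentagon. Its numerators are polynomials, and it has the decoupling property:
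\begin{equation}\label{eq:decoupling}
\Pi((a,u),A\,|\,(a,u),B)=\mathrm{id}\otimes\Pi(A|B).
\end{equation}
If $N+1$ is prime, in particular if $N=4$, then every pentagon is obtained from this one by multiplying each $\Pi(A|B)$ by a constant.
\end{thm}

Uniqueness needs no assumption on poles or growth. From now on $\Pi$ denotes the maps \eqref{eq:Pi}.

\subsection{The matrix part of a polygon}
Pentagons may carry $R$-charge. Following \cite[Section 4]{Be}, the \emph{charged pentagon} $\Pi^Q(A|B)$, for $Q\subset[N]$, is the leading coefficient of $\Pi((|Q|,u),A|B)(e_Q\otimes\cdot)$ as $u\to\infty$. In particular $\Pi^\varnothing=\Pi$. A state produced by one pentagon enters the next one reflected, so we let $A^*$ be the state $A$ with its order reversed and its rapidities negated.

A polygon with $\ell+5$ sides carries states $A_1,\dots,A_\ell$ and charges $Q_1,\dots,Q_{\ell+1}$ such that $\sum_s\wt Q_s=0$. Its matrix part is the scalar:
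\begin{equation}\label{eq:M}
M=\Pi^{Q_{\ell+1}}(A_\ell^*|\varnothing)\,\Pi^{Q_\ell}(A_{\ell-1}^*|A_\ell)\cdots\Pi^{Q_2}(A_1^*|A_2)\,\Pi^{Q_1}(\varnothing|A_1).
\end{equation}

\begin{thm}\label{thm:polygon}
Let $N+1$ be prime. For all $\ell\geq1$, all states and all charges, we have:
\begin{equation}\label{eq:polygon}
M\doteq\sum_{I_1,\dots,I_\ell}\frac{\prod_{2\le s\le\ell,\ s\text{ even}}\zeta(I_s,I_{s-1})\,\zeta(I_s,I_{s+1})}{\CN(I_1)\cdots\CN(I_\ell)} .
\end{equation}
Here $I_s$ runs over the colourings of weight $\wt Q_1+\dots+\wt Q_s$ of the state $A_s$ if $s$ is odd, and of the state $A_s^*$ if $s$ is even. The colouring $I_{\ell+1}$ is empty.
\end{thm}

Thus no tensor contractions remain, and each summand is a ratio of products of linear factors.

\subsection{The hexagon integral}
Let $A$ have $n_c$ particles of type $c$, with real rapidities $u^c_1,\dots,u^c_{n_c}$. Choose $0\le r\le N$ with $r\equiv|A|\bmod N$, and define $K_1,\dots,K_{N-1}$ by:
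\[
n_c+K_{c-1}-2K_c+K_{c+1}=\delta_{c,r}\quad(1\le c<N),\qquad K_0=K_N=0 .
\]
With $f(x)=x^2+\frac14$ and $g(x)=x^2(x^2+1)$, consider the integral over real variables $w^c_1,\dots,w^c_{K_c}$:
\begin{equation}\label{eq:integral}
\CI_N(A)=\int\prod_{c=1}^{N-1}\left[\frac1{K_c!}\,
\frac{\prod_{k<l}g(w^c_k-w^c_l)}{\prod_{k,l}f(w^c_k-w^{c+1}_l)\prod_{k,i}f(w^c_k-u^c_i)}\prod_{k=1}^{K_c}\frac{dw^c_k}{2\pi}\right].
\end{equation}
For $N=4$ this is the formula proposed in \cite[(4)]{BSV4}, where $r_b=4-r$.

\begin{thm}\label{thm:hexagon}
Let $N+1$ be prime. The matrix part of the hexagon with state $A$ and charges $Q_1=[r]$, $Q_2=[N]\setminus[r]$ is:
\[
M\doteq\sum_{\wt I=\wt[r]}\frac1{\CN(I)}=\CI_N(A).
\]
\end{thm}

For example, two scalars with rapidity difference $x$ give six terms, whose sum is $6/((x^2+1)(x^2+4))$.

Several ingredients have appeared before. The numerators $\Phi(\varnothing|B)$ solve the level one quantum Knizhnik--Zamolodchikov (qKZ) equation \cite{FR}. Polynomial solutions of that equation were constructed in \cite{DFZJ} and, for exterior powers, in \cite{ZJ}. What we need beyond existence is uniqueness among all rational solutions, and the factorization \eqref{eq:Pi} with particles on both sides. The products $\zeta(I,J)$ are modelled on the fixed point weights of the Ext bundle of \cite{CO}, and integrals like \eqref{eq:integral} compute equivariant volumes \cite{MNS}, although our proofs use no geometry. For scalars, \eqref{eq:integral} was evaluated as a finite sum of residues in \cite{BFPR}, where the integral formula is taken as the starting point.

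\subsection{Overview of the paper}
Section \ref{sec:basis} contains the facts we need about the polynomials $\zeta$ and the basis $\xi_I$. Theorem \ref{thm:pentagon} is proved in Section \ref{sec:pentagon}, and Theorems \ref{thm:polygon} and \ref{thm:hexagon} in Section \ref{sec:polygons}. A lemma on the KZ equation and the evaluation of \eqref{eq:integral} are left to the two appendices.

\section{The Gelfand--Tsetlin basis}\label{sec:basis}

This section describes a basis in which the $R$-matrices act by permutations and the Chevalley generators have factorized matrix elements. Such bases go back to \cite{MS,NT}. We obtain ours from the Yangian twist of \cite{GTLW}.

\subsection{The polynomials $\zeta$}
Think of $p=(u,S)$ as a string of constituents, with colours $s_k$ and rapidities $u+\frac\hbar2(a+1-2k)$. Then $\hat\zeta_{S,T}(v-u)$ is the product of the factors $\zeta_{st}$ over pairs of constituents. In particular, $\zeta_{S,T}$ depends only on the relative order of the colours. Since $\zeta_{ts}(\hbar-x)=\zeta_{st}(x)$, we have:
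\begin{equation}\label{eq:sym}
\zeta_{T,S}(\hbar-x)=\zeta_{S,T}(x),\qquad\text{that is,}\qquad \zeta(q,p)=\zeta(p,q+\hbar),
\end{equation}
where $q+\hbar=(v+\hbar,T)$. We write $S_{<c}=\{s\in S:s<c\}$, and $\Sigma S$ for the sum of the elements of $S$.

\begin{lem}\label{lem:zeta}
The function $\zeta_{S,T}$ is a polynomial of degree $\min(a,b)-|S\cap T|$ with leading coefficient $\pm1$. Moreover:
\begin{align}
\zeta_{S,T}(x)&\doteq\prod_{s\in S\setminus T}\Big(x+\hbar\big(\tfrac{b-a}2+|S_{<s}|-|T_{<s}|\big)\Big)&&\text{if }a\le b,\label{eq:explicit}\\
\zeta_{S,[b]}(x)&\doteq d^{(k)}_{ab}(x),\qquad k=\min(a,b)-|S\cap[b]|&&\text{for all }a,b.\label{eq:zeta-d}
\end{align}
\end{lem}

\begin{proof}
Let $a\le b$. Fix $k$, and put $z=x+\hbar(\frac{b-a}2+k)$ and $t=|T_{<s_k}|$. Up to sign, the product over $l$ in \eqref{eq:zeta} is $\prod_{l=2}^b(z-\hbar l)$, times $z-\hbar(t+1)$ if $s_k\notin T$. Division by $\hat\zeta_{[a],[b]}$ gives \eqref{eq:explicit}. The first claim follows from this and \eqref{eq:sym}.

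If $a\le b$, the $l$-th largest element of $S\setminus[b]$ contributes $x-\hbar(\frac{b-a}2+l)$ to $\zeta_{S,[b]}(x)$. If $a>b$, the $l$-th smallest element of $[b]\setminus S$ contributes $-x+\hbar(\frac{a-b}2+l)$ to $\zeta_{[b],S}(\hbar-x)$. This proves \eqref{eq:zeta-d}.
\end{proof}

For $1\le c<N$ and $p=(u,S)$ of type $a$, let $\epsilon_c(p)=\delta_{c\in S}-\delta_{c+1\in S}$, and set:
\[
z_c(p)=u+\tfrac\hbar2(a-1)-\hbar|S_{<c}|,\qquad
Y_c(p;z)=\begin{cases}z-z_c(p)&\epsilon_c(p)=1\\ (z_c(p)+\hbar-z)^{-1}&\epsilon_c(p)=-1\\ -1&c,c+1\in S\\ 1&c,c+1\notin S.\end{cases}
\]
The function $Y_c(p;z)$ has degree $\epsilon_c(p)$ in $z$, and:
\begin{equation}\label{eq:psi}
\psi_c(p;z):=\frac{Y_c(p;z+\hbar)}{Y_c(p;z)}=1+\frac{\hbar\,\epsilon_c(p)}{z-z_c(p)} .
\end{equation}
Suppose $\epsilon_c(q)=1$, and let $\tilde q$ be obtained from $q$ by changing the colour $c$ to $c+1$. This affects a single constituent, whose rapidity is $z=z_c(q)=z_c(\tilde q)$. Only its factors with the constituents of $p$ of colours $c$ and $c+1$ change. Hence \eqref{eq:zeta} and \eqref{eq:sym} give:
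\begin{equation}\label{eq:lower}
\zeta(p,\tilde q)=Y_c(p;z)\,\zeta(p,q),\qquad \zeta(\tilde q,p)=Y_c(p;z+\hbar)\,\zeta(q,p).
\end{equation}

\begin{lem}\label{lem:pair}
Let $p^+=(u,[a])$ and $p^-=(u-h,[N]\setminus[a])$. For $q=(v,T)$ of type $b$ we have:
\[
\zeta(p^+,q)\,\zeta(p^-,q)=\pm(-1)^{\Sigma T}d_{\bar ab}(v-u+h),
\]
where the sign $\pm$ depends only on $a$ and $b$.
\end{lem}

\begin{proof}
For $T=[b]$ this is \eqref{eq:zeta-d}. By \eqref{eq:lower} it remains to check that $Y_c(p^+;z)Y_c(p^-;z)=-1$ for all $c$. If $c\ne a$, one of the two sets contains both $c$ and $c+1$, and the other contains neither. If $c=a$, the claim follows from $z_a(p^-)+\hbar=z_a(p^+)$.
\end{proof}

We also record a consequence of the identity $|a-b|+|\bar a-b|+2m=N$:
\begin{equation}\label{eq:d-cross}
d_{\bar ab}(x+h+\hbar)\doteq d_{ab}(-x).
\end{equation}

\subsection{The basis}\label{sub:basis}
Let $E_{rs}$ be the matrix units, and let $E_c=E_{c,c+1}$ and $F_c=E_{c+1,c}$. Denote the Drinfeld currents of the Yangian $Y_\hbar(\mathfrak{sl}_N)$ by $\boldsymbol\psi_c(z)$ and $x_c^\pm(z)$. The space $\Lambda^a$ of a particle $(a,u)$ is a fundamental module, on which the currents evaluated at $z+\hbar c/2$ send $e_S$ to:
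\[
\psi_c(p;z)\,e_S,\qquad \frac{\hbar\,E_ce_S}{z-z_c(p)},\qquad\frac{\hbar\,F_ce_S}{z-z_c(p)},\qquad\text{where }p=(u,S).
\]
Let $\mathsf t_c$ be the coefficient of $\hbar z^{-2}$ in $\log\boldsymbol\psi_c(z)$. It acts on $e_S$ by $\epsilon_c(p)u$ plus a constant.

We use the following results of \cite[Sections 3 and 4]{GTLW}, with the tensor factors written in the opposite order. On the standard tensor product $V_A$, the subalgebra $\mathfrak{sl}_N$ acts as usual, and:
\begin{equation}\label{eq:t}
\mathsf t_c=\sum_i\mathsf t_c^{(i)}-\hbar\sum_{i<j}\sum_{r<s}(\varepsilon_r-\varepsilon_s,\varepsilon_c-\varepsilon_{c+1})\,E_{rs}^{(i)}E_{sr}^{(j)},
\end{equation}
where the $\varepsilon_r$ are orthonormal. Two finite-dimensional modules with a generic relative shift also have a Drinfeld tensor product. On it $\boldsymbol\psi_c(z)$ acts by $\boldsymbol\psi_c(z)\otimes\boldsymbol\psi_c(z)$, while $x_c^+(z)$ and $x_c^-(z)$ act by:
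\[
1\otimes x_c^+(z)+\sum\operatorname{Res}_y\frac{x_c^+(y)\otimes\boldsymbol\psi_c(y)}{z-y},\qquad
x_c^-(z)\otimes1+\sum\operatorname{Res}_y\frac{\boldsymbol\psi_c(y)\otimes x_c^-(y)}{z-y},
\]
with the sums taken over the poles of $x_c^\pm(y)$. The two tensor products are isomorphic, by a map equal to the identity plus terms which strictly raise the weight of the first factor.

Apply this isomorphism repeatedly, splitting off the first factor each time, and let $\xi_I\in V_A$ be the image of $e_I$. Then $\xi_I$ is a joint eigenvector of the operators \eqref{eq:t}. It equals $e_I$ plus terms for which $(\Sigma S_1,\Sigma S_2,\dots)$ is lexicographically smaller. The eigenvalues $\sum_i\epsilon_c(p_i)u_i+\text{const}$ determine $I$. So $\xi_I$ is characterized by these two properties, is rational in the rapidities, and is unchanged when all of them are shifted by the same amount. The formulas for the Drinfeld tensor product give:
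\begin{equation}\label{eq:action}
E_c\xi_I=\sum_{\epsilon_c(p_i)=-1}\prod_{l>i}\psi_c(p_l;z_i)\,\xi_{I^i},\qquad
F_c\xi_I=\sum_{\epsilon_c(p_i)=1}\prod_{l<i}\psi_c(p_l;z_i)\,\xi_{I^i}.
\end{equation}
Here $z_i=z_c(p_i)$, and $I^i$ is obtained by interchanging $c$ and $c+1$ in $S_i$.

Let $\eta_I$ be the dual basis. Among the sets of size $a$, call $[a]$ \emph{highest} and $[N]\setminus[\bar a]$ \emph{lowest}.

\begin{lem}\label{lem:frozen}
Let $p=(u,S)$.
\begin{enumerate}
\item If $S$ is highest, then $\xi_{(p,I)}=e_S\otimes\xi_I$ and $\eta_{(I,p)}=\eta_I\otimes e_S^*$.
\item If $S$ is lowest, then $\xi_{(I,p)}=\xi_I\otimes e_S$ and $\eta_{(p,I)}=e_S^*\otimes\eta_I$.
\item For any $S$, we have $\xi_{(p,I)}\to e_S\otimes\xi_I$ and $\eta_{(p,I)}\to e_S^*\otimes\eta_I$ as $u\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2), the right-hand sides are killed by the terms of \eqref{eq:t} which couple $p$ to the other particles. They are therefore joint eigenvectors, and they have the required leading terms.

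For (3), write $\mathsf t_c$ in the basis $e_S\otimes\xi_I$. It is a diagonal matrix plus a matrix which is independent of $u$ and strictly decreases $\Sigma S$. Solve for the eigenvector recursively. The coefficient of $e_{S'}\otimes\xi_{I'}$, where $\Sigma S'<\Sigma S$, is a combination of earlier coefficients divided by a difference of eigenvalues. For a suitable $c$ this difference grows linearly in $u$, so the coefficient is $O(1/u)$. The claim for $\eta$ follows by inverting the matrix.
\end{proof}

The dependence of \eqref{eq:action} on the order of the particles disappears after the rescaling:
\begin{equation}\label{eq:braket}
\ket I=\frac{\xi_I}{\prod_{i<j}\zeta(p_i,p_j)},\qquad \bra I=\frac{\eta_I}{\prod_{i>j}\zeta(p_i,p_j)},\qquad
\langle I|I'\rangle=\frac{\delta_{I,I'}}{\CN(I)} .
\end{equation}
Indeed, by \eqref{eq:psi} and \eqref{eq:lower} we have:
\begin{equation}\label{eq:action2}
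\begin{aligned}
F_c\ket I&=\sum_{\epsilon_c(p_i)=1}\prod_{l\ne i}Y_c(p_l;z_i+\hbar)\,\ket{I^i},&
E_c\ket I&=\sum_{\epsilon_c(p_i)=-1}\prod_{l\ne i}Y_c(p_l;z_i)^{-1}\ket{I^i},\\
\bra IE_c&=\sum_{\epsilon_c(p_i)=1}\prod_{l\ne i}Y_c(p_l;z_i+\hbar)\,\bra{I^i},&
\bra IF_c&=\sum_{\epsilon_c(p_i)=-1}\prod_{l\ne i}Y_c(p_l;z_i)^{-1}\bra{I^i}.
\end{aligned}
\end{equation}

\subsection{The $R$-matrix}

\begin{prop}\label{prop:R}
With $R=R_{i,i+1}(u_i-u_{i+1})$, we have $R\ket I=\ket{s_iI}$ and $\bra{s_iI}R=\bra I$.
\end{prop}

\begin{proof}
The second identity follows from the first, since $\CN(s_iI)=\CN(I)$. Define $D$ by $D\ket I=\ket{s_iI}$. It intertwines the operators $\mathsf t_c$ of $A$ and $s_iA$, and it commutes with $\mathfrak{sl}_N$ by \eqref{eq:action2}.

Suppose first that there are two particles, of types $a$ and $b$, and put $x=u_1-u_2$. Then $D$ is a scalar on each channel. Let $\mu$ be the highest weight of channel $k$, and let $\omega=\sum_{\wt I=\mu}\ket I$. If $\wt I=\mu+\varepsilon_c-\varepsilon_{c+1}$, the coefficient of $\ket I$ in $E_c\omega$ is the sum of the residues of $\prod_iY_c(p_i;z)^{-1}$. This function has degree at most $-2$ because $\mu$ is dominant, so $E_c\omega=0$. Hence $\omega$ is a multiple of a constant highest weight vector $\omega_0$.

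There is a colouring $(S,[b])$ of weight $\mu$. By Lemma \ref{lem:frozen}(1) and \eqref{eq:zeta-d}, the coefficient of $e_S\otimes e_{[b]}$ in $\omega$ is $\pm1/d_{ab}^{(k)}(-x)$. Thus $\omega$ is a constant multiple of $\omega_0/d^{(k)}_{ab}(-x)$. In the same way $D\omega$ is a constant multiple of $\omega_0/d^{(k)}_{ab}(x)$. Finally, $D\to1$ as $x\to\infty$, by Lemma \ref{lem:frozen}(3) and \eqref{eq:sym}. This fixes the constant, and $D=R(x)$.

In general, \eqref{eq:t} is the two-particle operator on the factors $i,i+1$, plus terms which involve these factors only through $E_{rs}^{(i)}+E_{rs}^{(i+1)}$. Therefore $R$ also intertwines the $\mathsf t_c$, and $D^{-1}R$ is diagonal in the basis $\ket I$. It commutes with the $F_c$ and fixes the vector with all $S_j$ highest. Every colouring is reached from that one through non-zero matrix elements of the $F_c$, so $D^{-1}R=1$.
\end{proof}

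\section{The pentagon}\label{sec:pentagon}

We now prove Theorem \ref{thm:pentagon} and compare the result with \cite{Be}. In the notation \eqref{eq:braket}, formula \eqref{eq:Pi} reads:
\begin{equation}\label{eq:Pi2}
\Pi(A|B)=\sum_{\wt I=\wt J}\zeta(I,J)\,\ket J\bra I .
\end{equation}
This is non-zero exactly when $|A|\equiv|B|\bmod N$, as one sees by distributing the colours cyclically.

\subsection{Existence}

\begin{prop}\label{prop:equivariant}
The map $\Pi(A|B)$ is $SL_N$-equivariant and satisfies \eqref{eq:watson}.
\end{prop}

\begin{proof}
The Watson equations follow from Proposition \ref{prop:R}, since $\zeta(I,J)$ does not depend on the order of the particles. Fix $c$ and omit it from $Y_c$ and $\epsilon_c$. Put $z_i=z_c(p_i)$ and $z'_j=z_c(q_j)$. The operator $\Pi F_c-F_c\Pi$ involves $\ket J\bra I$ only if $\wt J=\wt I-\varepsilon_c+\varepsilon_{c+1}$. By \eqref{eq:lower} and \eqref{eq:action2}, the coefficient is then $\zeta(I,J)$ times:
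\[
\sum_{\epsilon(p_i)=1}\frac{\prod_jY(q_j;z_i+\hbar)}{\prod_{l\ne i}Y(p_l;z_i)}
-\sum_{\epsilon(q_j)=-1}\frac{\prod_{l\ne j}Y(q_l;z'_j+\hbar)}{\prod_iY(p_i;z'_j)}
=\sum\operatorname{Res}_z\frac{\prod_jY(q_j;z+\hbar)}{\prod_iY(p_i;z)} .
\]
Similarly, $E_c\Pi-\Pi E_c$ involves $\ket J\bra I$ only if $\wt J=\wt I+\varepsilon_c-\varepsilon_{c+1}$, and the coefficient is $\zeta(I,J)$ times:
\[
\sum_{\epsilon(q_j)=1}\frac{\prod_iY(p_i;z'_j)}{\prod_{l\ne j}Y(q_l;z'_j)}
-\sum_{\epsilon(p_i)=-1}\frac{\prod_{l\ne i}Y(p_l;z_i+\hbar)}{\prod_jY(q_j;z_i+\hbar)}
=\sum\operatorname{Res}_z\frac{\prod_iY(p_i;z)}{\prod_jY(q_j;z)} .
\]
The sums on the right run over all finite poles. By the weight conditions both functions have degree $-2$, so both sums vanish.
\end{proof}

\begin{prop}\label{prop:mirror}
The maps $\Pi(A|B)$ satisfy \eqref{eq:left}, \eqref{eq:right} and \eqref{eq:decoupling}.
\end{prop}

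\begin{proof}
In each identity both sides are equivariant maps defined on $\Lambda^a\otimes V_A$. It is thus enough to compare them on $e_S\otimes V_A$ for one set $S$.

For \eqref{eq:left} take $S=[a]$, and let $p^\pm$ be as in Lemma \ref{lem:pair}. The wedge product pairs $e_S$ with the lowest vector of $\Lambda^{\bar a}$. By Lemma \ref{lem:frozen}, the matrix elements of the two maps $\Pi$ between $e_S\otimes\xi_I$ and $\eta_J$ are $P(p^+,I|J)$ and $P(I|p^-,J)$ if $\wt J=\wt I+\wt[a]$, and are zero otherwise. Lemma \ref{lem:pair} and \eqref{eq:sym} give:
\[
\frac{P(p^+,I|J)}{P(I|p^-,J)}=\frac{\prod_j\zeta(p^+,q_j)\zeta(p^-,q_j)}{\prod_i\zeta(p_i,p^+)\zeta(p_i,p^-)}
=\pm\frac{\prod_jd_{\bar ab_j}(v_j-u+h)}{\prod_id_{\bar aa_i}(u_i-u+h+\hbar)} .
\]
The sign is the same for all $I$ and $J$, because the types and the weight condition determine $\sum_j\Sigma T_j-\sum_i\Sigma S_i$. By \eqref{eq:d-cross} the last denominator is $\pm\prod_id_{aa_i}(u-u_i)$, which proves \eqref{eq:left}.

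For \eqref{eq:right} take $S$ lowest. Put $p^-=(u,S)$, $p^+=(u+h,[\bar a])$ and $p'=p^++\hbar$, so that $\zeta(q,p')=\zeta(p^+,q)$. The same argument gives:
\[
\frac{P(I,p^-|J)}{P(I|J,p')}=\frac{\prod_j\zeta(p^-,q_j)\zeta(p^+,q_j)}{\prod_i\zeta(p^-,p_i)\zeta(p^+,p_i)}
=\pm\frac{\prod_jd_{ab_j}(v_j-u)}{\prod_id_{aa_i}(u_i-u)},
\]
and we apply \eqref{eq:d-cross} to the numerator.

For \eqref{eq:decoupling} take $p=(u,[a])$. By \eqref{eq:sym} and \eqref{eq:zeta-d}, $\zeta_{[a],T}(0)=0$ for all $T\ne[a]$ of size $a$. So only the colourings $(p,J)$ contribute to the image of $\xi_{(p,I)}$. Since $P(p,I|p,J)=P(I|J)$, we conclude by Lemma \ref{lem:frozen}(1).
\end{proof}

\begin{prop}\label{prop:poly}
The numerators $\Phi(A|B)$ are polynomials.
\end{prop}

\begin{proof}
By \eqref{eq:left} we may assume $A=\varnothing$. Formula \eqref{eq:Pi2} shows that $\Pi((a,u)|B')$ is a polynomial in $u$, with coefficients rational in the other variables. By \eqref{eq:left}, the same holds for $\Phi(\varnothing|B)$ as a function of its first rapidity.

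Suppose $\Phi(\varnothing|B)$ has a pole along an irreducible hypersurface $H$. Let $v_j$ be the first variable which occurs in the equation of $H$. Move particle $j$ to the front using \eqref{eq:watson}. This multiplies $\Phi$ by matrices which are regular and invertible away from hyperplanes $v_i-v_j=\text{const}$ with $i<j$. None of these is $H$. So the pole survives and involves the first rapidity, a contradiction.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
If $N+1$ is prime and $\Pi'$ is any pentagon, then each $\Pi'(A|B)$ is a constant multiple of $\Pi(A|B)$.
\end{prop}

\begin{proof}
By \eqref{eq:left} we may assume $A=\varnothing$. We may also assume that $N$ divides $|B|$, since otherwise $V_B$ has no invariants. Let $B$ have $n$ particles. Under the exchange \eqref{eq:watson}, the numerator $G=\Phi'(\varnothing|B)$ is multiplied by $\pm\tilde R(v_j-v_{j+1})$, where on $\Lambda^a\otimes\Lambda^b$:
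\begin{equation}\label{eq:Gamma}
\begin{gathered}
\tilde R(x)=(-1)^m\frac{d_{ab}(x)}{d_{ab}(-x)}R(x)=1-\frac{\hbar\,\Gamma}x+O(x^{-2}),\\
\Gamma=\sum_{k=0}^m(m-k)(|a-b|+m+k+1)\,\mathsf P_k .
\end{gathered}
\end{equation}
By \eqref{eq:left} and \eqref{eq:right}, the numerator changes at most by a sign if the last particle is moved to the front and its rapidity is decreased by $(N+1)\hbar$. Move particle $i$ to the end, then to the front, then back to its place. With $v_i'=v_i-(N+1)\hbar$, we obtain the qKZ equation:
\begin{multline}\label{eq:qKZ}
G(\dots,v_i',\dots)=\pm\tilde R_{i,i-1}(v_i'-v_{i-1})\cdots\tilde R_{i,1}(v_i'-v_1)\\
\times\tilde R_{i,n}(v_i-v_n)\cdots\tilde R_{i,i+1}(v_i-v_{i+1})\,G(v).
\end{multline}
For any non-zero invariant rational solution $G$, expand $G(tv)=t^d(\phi(v)+t^{-1}\phi_1(v)+\cdots)$ as $t\to\infty$, with $\phi\ne0$. The terms of order $t^d$ in \eqref{eq:qKZ} force the sign to be $+$. At order $t^{d-1}$ the function $\phi_1$ cancels, and we get:
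\begin{equation}\label{eq:KZ}
(N+1)\,\frac{\partial\phi}{\partial v_i}=\sum_{j\ne i}\frac{\Gamma_{ij}}{v_i-v_j}\,\phi .
\end{equation}
By Lemma \ref{lem:KZ} in Appendix \ref{app:KZ}, the leading terms $\phi$ of all such solutions are proportional. In particular, they all have the same degree $d$. Now $\Phi'(\varnothing|B)$ and $\Phi(\varnothing|B)\neq0$ both solve \eqref{eq:qKZ} with the sign $+$. For a suitable constant $\lambda$, the leading term cancels in $\Phi'-\lambda\Phi$, so this solution is zero.
\end{proof}

Propositions \ref{prop:equivariant}--\ref{prop:unique} prove Theorem \ref{thm:pentagon}.

\subsection{The twisted components}\label{sub:twisted}
Suppose $B$ consists of $n=|A|$ particles of type $1$. Let $\iota:V_A\to(\BC^N)^{\otimes n}$ be the tensor product of the maps $e_{s_1}\wedge\dots\wedge e_{s_a}\mapsto\sum_\tau\operatorname{sgn}(\tau)\,e_{s_{\tau(1)}}\otimes\dots\otimes e_{s_{\tau(a)}}$.

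\begin{prop}
We have $\Pi(A|B)=\sum_\sigma\pi_\sigma\,\sigma\circ\iota$, where $\sigma$ runs over representatives of $\mathfrak S_n/\prod_i\mathfrak S_{a_i}$ and the $\pi_\sigma$ are independent of $N$. The coefficient of the order-reversing permutation is $\pm P(I|J)$, where $S_1,S_2,\dots$ are consecutive intervals of $[n]$ and $T_j=\{n+1-j\}$.
\end{prop}

\begin{proof}
For $N'<N$, the operators \eqref{eq:t} with $c<N'$ restrict to those of $SL_{N'}$ on the span of the $e_I$ with colours in $[N']$. Hence the $\xi_I$ and \eqref{eq:Pi} are compatible with this restriction, and we may take $N\ge n$. By Schur--Weyl duality the maps $\sigma\circ\iota$ then form a basis of the equivariant maps, and the coefficient in question is $\pm e_J^*\,\Pi\,e_I$. The second sum in \eqref{eq:t} kills $e_I$ and $e_J^*$, so $\xi_I=e_I$ and $\eta_J=e_J^*$.
\end{proof}

If $A$ consists of fermions, this coefficient is:
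\[
\frac{\prod_{i+j\le n}(u_i-v_j)\prod_{i+j\ge n+2}(u_i-v_j+\hbar)}{\prod_{i<j}(u_i-u_j-\hbar)(v_i-v_j+\hbar)} .
\]
A scalar in $A$ contributes the factors $u_i-v_j-\frac\hbar2$ and $u_i-v_j+\frac{3\hbar}2$ to the numerator instead, and the factors $d_{a_ia_j}(u_i-u_j)$ to the denominator. Up to sign, these are the twisted components conjectured in \cite[(2.18), (2.25), (2.30)]{Be}. The other coefficients are obtained there from the Watson equations, so those tensors agree with ours.

\section{Polygons}\label{sec:polygons}

The pairing in \eqref{eq:braket} is diagonal, so maps of the form \eqref{eq:Pi2} are easy to compose. In this section we show that charged and reflected pentagons also have this form, and deduce Theorems \ref{thm:polygon} and \ref{thm:hexagon}.

\subsection{Charged pentagons}
Let $|Q|=r$ and $\kappa=(|B|-|A|-r)/N$. If $\kappa\notin\BZ$, then $\Pi^Q(A|B)=0$. The next result includes the general exponent of the leading term, which in \cite[Section 4]{Be} was found only case by case.

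\begin{prop}\label{prop:charged}
Let $\kappa\in\BZ$ and $\nu=r(\kappa+1)+\sum_i\min(r,a_i)-\sum_j\min(r,b_j)$. Then:
\begin{equation}\label{eq:charged}
\Pi^Q(A|B)=\lim_{u\to\infty}u^\nu\,\Pi((r,u),A|B)(e_Q\otimes\cdot)\doteq\sum_{\wt J=\wt I+\wt Q}\zeta(I,J)\,\ket J\bra I .
\end{equation}
\end{prop}

\begin{proof}
For $p=(u,Q)$ we have $P(p,I|J)=P(I|J)\prod_j\zeta(p,q_j)/\prod_i\zeta(p_i,p)$. The weight condition says that each colour $t$ occurs $\kappa+\delta_{t\in Q}$ more times in $J$ than in $I$. By Lemma \ref{lem:zeta}, the quotient of products has degree $-\nu$ in $u$.

For $q=(v,T)$, the leading coefficient in $u$ of both $\zeta(p,q)$ and $\zeta(q,p)$ is $(-1)^{\#\{(s,t)\in Q\times T:\,s<t\}}$, times a sign depending only on the types. So the leading coefficient of the quotient is a sign which depends on $Q$ and the types, but not on $I$ and $J$. Since $\nu$ is the same for all sets $Q$ of size $r$, Lemma \ref{lem:frozen}(3) gives the stated limit. It is non-zero, because a cyclic distribution of the colours, followed by a permutation of $[N]$, produces a term of the sum.
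\end{proof}

For $r\equiv|A|\bmod N$, let $Z_N(A)=\sum_{\wt I=\wt[r]}\CN(I)^{-1}$.

\begin{cor}\label{cor:poles}
For every $N$, the function $Z_N(A)\prod_{i\ne j}d_{a_ia_j}(u_i-u_j)$ is a polynomial.
\end{cor}

\begin{proof}
For $N=1$ it equals $1$. Otherwise $Z_N(A)\doteq\Pi^{[N]\setminus[r]}(A|\varnothing)\,\Pi^{[r]}(\varnothing|A)$ by \eqref{eq:braket} and \eqref{eq:charged}. By Proposition \ref{prop:poly} and passage to the limit, the denominators of these two factors divide $\prod_{i<j}d_{a_ia_j}(u_i-u_j)$ and $\prod_{i<j}d_{a_ia_j}(u_j-u_i)$, respectively.
\end{proof}

\subsection{Reflection}

\begin{prop}\label{prop:reflection}
If $N+1$ is prime, then in the bases attached to $A$ and $B$ we have:
\begin{equation}\label{eq:reflected}
\Pi^Q(A^*|B^*)\doteq\sum_{\wt J=\wt I+\wt Q}\zeta(J,I)\,\ket J\bra I .
\end{equation}
\end{prop}

\begin{proof}
Write $B\pm\hbar$ for the state $B$ with all rapidities shifted by $\pm\hbar$, and set $\Pi'(A|B)=\Pi(A^*|(B-\hbar)^*)$. Reflection preserves the equations \eqref{eq:watson} and the products of $d$'s in the definition of $\Phi$. Equation \eqref{eq:right} for $\Pi$ becomes \eqref{eq:left} for $\Pi'$, and \eqref{eq:left} becomes \eqref{eq:right}. So $\Pi'$ is a pentagon, and $\Pi'(A|B)=\lambda\,\Pi(A|B)$ by Proposition \ref{prop:unique}.

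By \eqref{eq:watson}, the constant $\lambda$ does not depend on the order of the particles. Since $\Pi\mapsto\Pi'$ is an involution, $\lambda^2=1$ whenever $\Pi(A|B)\neq0$. Thus $\Pi(A^*|B^*)\doteq\Pi(A|B+\hbar)$.

The same relation holds for $\Pi^Q$. Indeed, reflection puts the extra particle at the other end of the state, and moving it back produces $R$-matrices which tend to $1$. It remains to apply \eqref{eq:charged}. Shifting $B$ by $\hbar$ does not change $\ket J$, and by \eqref{eq:sym} it turns $\zeta(I,J)$ into $\zeta(J,I)$.
\end{proof}

\subsection{Gluing}

\begin{cor}[Theorem \ref{thm:polygon}]
If $N+1$ is prime, the matrix part \eqref{eq:M} is given by \eqref{eq:polygon}.
\end{cor}

\begin{proof}
Let $B_s=A_s$ for odd $s$ and $B_s=A_s^*$ for even $s$, with $B_0=B_{\ell+1}=\varnothing$. For odd $s$, the $s$-th pentagon in \eqref{eq:M} is $\Pi^{Q_s}(B_{s-1}|B_s)$, whose kernel is $\zeta(I_{s-1},I_s)$ by \eqref{eq:charged}. For even $s$ it is $\Pi^{Q_s}(B_{s-1}^*|B_s^*)$, whose kernel is $\zeta(I_s,I_{s-1})$ by \eqref{eq:reflected}. Consecutive pentagons are now expanded in the same basis, and we compose them using \eqref{eq:braket}.
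\end{proof}

\begin{cor}[Theorem \ref{thm:hexagon}]
If $N+1$ is prime, the matrix part of the hexagon with charges $[r]$ and $[N]\setminus[r]$ is $\pm\CI_N(A)$.
\end{cor}

\begin{proof}
For $\ell=1$, formula \eqref{eq:polygon} reads $M\doteq Z_N(A)$. The equality $Z_N(A)=\CI_N(A)$ is Lemma \ref{lem:integral} in Appendix \ref{app:integral}.
\end{proof}

\appendix

\section{Rational solutions of the KZ equation}\label{app:KZ}

This appendix contains the only argument which uses that $N+1$ is prime.

\begin{lem}\label{lem:KZ}
If $N+1$ is prime, the space of $SL_N$-invariant rational solutions of \eqref{eq:KZ} has dimension at most one.
\end{lem}

\begin{proof}
The operator $\Omega=\sum_{r,s}E_{rs}\otimes E_{sr}$ acts on channel $k$ of $\Lambda^a\otimes\Lambda^b$ by $\min(a,b)-k(|a-b|+k+1)$. Comparison with \eqref{eq:Gamma} shows that $\Gamma-\Omega$ is the scalar $ab$ if $a+b\le N$, and the scalar $ab+(N+1)(N-a-b)$ otherwise. So it suffices to prove the bound for all systems:
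\begin{equation}\label{eq:KZ2}
(N+1)\,\frac{\partial\phi}{\partial v_i}=\sum_{j\ne i}\frac{\Omega_{ij}+\gamma_{ij}}{v_i-v_j}\,\phi,
\end{equation}
where $\gamma_{ij}=\gamma_{ji}$ are integers congruent to $b_ib_j$ modulo $N+1$. We use induction on the number $n$ of particles, the case $n\le1$ being clear.

Put $x=v_1-v_2$, and expand a non-zero solution as $\phi=x^\rho(\phi_0(v_2,\dots,v_n)+O(x))$, with $\rho\in\BZ$ and $\phi_0\ne0$. The first equation gives:
\[
(\Omega_{12}+\gamma_{12})\,\phi_0=(N+1)\rho\,\phi_0 .
\]
On channel $k$, the eigenvalue of $\Omega_{12}+\gamma_{12}$ is congruent to $(m-k)(|b_1-b_2|+m+k+1)$ modulo $N+1$. If $k<m$, both factors lie between $1$ and $N$, because $|b_1-b_2|+2m\le N$. Their product is then not divisible by the prime $N+1$. Hence $\phi_0$ lies in channel $m$, and $\rho$ is the same for all non-zero solutions. The map $\phi\mapsto\phi_0$ is therefore linear and injective.

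Now take the leading terms of the equations with $i\ge3$, and of the sum of the first two equations, in which the pole at $x=0$ cancels. They say that $\phi_0$ solves a KZ system in which the first two particles are replaced by channel $m$. If $b_1+b_2\le N$, this channel is $\Lambda^{b_1+b_2}$ and the new constants are $\gamma_{1j}+\gamma_{2j}$. Otherwise it is $\det\otimes\Lambda^{b_1+b_2-N}$. The determinant adds $b_j$ to $\Omega$, so the new constants are:
\[
\gamma_{1j}+\gamma_{2j}+b_j\equiv(b_1+b_2-N)\,b_j\pmod{N+1}.
\]
In both cases we obtain a system \eqref{eq:KZ2} with $n-1$ particles.
\end{proof}

\section{Computing the integral}\label{app:integral}

We evaluate \eqref{eq:integral} one group of variables at a time. Corollary \ref{cor:poles} supplies the list of poles at each step.

\begin{lem}\label{lem:integral}
For every $N\ge1$ and every state $A$ with real rapidities, $\CI_N(A)=Z_N(A)$.
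\end{lem}

\begin{proof}
We use induction on $N$. For $N=1$ both sides equal $1$. Put $W(p,q)=\zeta(p,q)\zeta(q,p)$, so that $\CN(I)=\prod_{i<j}W(p_i,p_j)$. Particles of types $0$ and $N$ affect neither side, so we assume that $A$ has $n$ particles with $1\le a_i\le N-1$.

Let $\mu_1\ge\dots\ge\mu_N\ge\mu_1-1$ be the integers with sum $|A|$. Then $Z_N(A)$ is the sum over the colourings which use each colour $c$ exactly $\mu_c$ times, and:
\[
K_c=\sum_i\min(a_i,c)-\mu_1-\dots-\mu_c\geq0 .
\]
In particular, $K:=K_1=n-\mu_1$.

\smallskip
\emph{Step 1: the inner integrals.} The integrand is non-negative, so we may integrate over $w^2,\dots,w^{N-1}$ first. Write $w_k=w^1_k$. Let $A'$ be the state for $SL_{N-1}$ formed by the particles $(1,w_k)$ and $(a_i-1,u_i)$. Its multiplicities are $\mu_2,\dots,\mu_N$, and we colour it by $2,\dots,N$. The inner integral is $\CI_{N-1}(A')$, so by induction:
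\[
\CI_N(A)=\frac1{K!}\int F(w)\prod_k\frac{dw_k}{2\pi},\qquad
F(w)=\frac{\prod_{k<l}g(w_k-w_l)}{\prod_k\prod_{a_i=1}f(w_k-u_i)}\,Z_{N-1}(A').
\]
For $o=(w,\{c\})$ and $q'=(v,T')$ with $|T'|=b-1$, let $W'(o,q')$ be $W(o,q')$ if $b\ge2$, and $f(w-v)$ if $b=1$. Put $y=w-v-\hbar b/2$ and $t=|T'_{<c}|$. By \eqref{eq:sym} and \eqref{eq:explicit}, in both cases:
\begin{equation}\label{eq:W'}
W'(o,q')=\begin{cases}1&c\in T'\\ (y+\hbar t)(y+\hbar t+\hbar)&c\notin T'.\end{cases}
\end{equation}
A colouring of $A'$, with coloured particles $o_k=(w_k,\{c_k\})$ and $p_i'=(u_i,S_i')$, contributes to $F$ the term:
\begin{equation}\label{eq:term}
\prod_{k<l}\frac{g(w_k-w_l)}{W(o_k,o_l)}\ \prod_{k,i}\frac1{W'(o_k,p_i')}\ \prod_{i<j}\frac1{W(p_i',p_j')} .
\end{equation}

\smallskip
\emph{Step 2: closing the contours.} Of the $K-1+n$ particles other than $o_k$, exactly $\mu_{c_k}-1$ contain the colour $c_k$. Hence the degree of \eqref{eq:term} in $w_k$ is:
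\[
4(K-1)-2(K+n-\mu_{c_k})=2(\mu_{c_k}-\mu_1)-4\le-4 .
\]
By Corollary \ref{cor:poles} for $SL_{N-1}$, we have:
\[
F(w)=\frac{U(w)\prod_{k<l}(w_k-w_l)^2}{\prod_{k,i}\big((w_k-u_i)^2+a_i^2/4\big)},
\]
where $U$ is a symmetric polynomial whose coefficients are continuous for real $u_i$. Both sides of the lemma are therefore continuous, and we may assume that the $u_i$ are distinct.

Close each contour in the upper half-plane. The poles are simple and lie at $u_i+\hbar a_i/2$. Because of the squared Vandermonde factor, no two variables can use the same pole. By symmetry, $\CI_N(A)$ is thus the sum, over all $L\subset[n]$ of size $K$, of $\hbar^K$ times the residue of $F$ at:
\begin{equation}\label{eq:point}
w_l=u_l+\hbar a_l/2,\qquad l\in L,
\end{equation}
where the variables are now indexed by $L$.

\smallskip
\emph{Step 3: the residues.} Since the $u_i$ are real and distinct, only the factors $1/W'(o_l,p_l')$ of \eqref{eq:term} can be singular at \eqref{eq:point}. By \eqref{eq:W'}, such a factor has a pole exactly when $c_l$ is smaller than every element of $S_l'$, and its residue is then $1/\hbar$. The contributing terms correspond bijectively to the colourings $I$ in $Z_N(A)$ with $L=\{i:1\notin S_i\}$, via:
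\[
S_l=\{c_l\}\cup S_l'\quad(l\in L),\qquad S_i=\{1\}\cup S_i'\quad(i\notin L).
\]
It remains to show that the other factors of \eqref{eq:term} multiply to $1/\CN(I)$.

Split a coloured particle $p=(u,S)$ of type $a$ into $p^\circ=(u+\hbar a/2,\{\min S\})$ and $p'=(u,S\setminus\{\min S\})$. Do the same for $q=(v,T)$ of type $b$, and let $y$ be the rapidity of $p^\circ$ minus that of $q^\circ$. We claim that:
\begin{equation}\label{eq:split}
g(y)\,W(p,q)=W(p^\circ,q^\circ)\,W'(p^\circ,q')\,W'(q^\circ,p')\,W(p',q').
\end{equation}
The constituents of $p^\circ$ and $p'$ are those of $p$ shifted by $\hbar/2$, and $\hat\zeta$ is a product over pairs of constituents. So the ratio of the two sides of \eqref{eq:split} does not depend on the colours. For $S=[a]$ and $T=[b]$ the three factors $W$ equal $1$, while \eqref{eq:W'} gives $y(y+\hbar)$ and $y(y-\hbar)$ for the two factors $W'$. Their product is $g(y)$, which proves the claim.

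Apply \eqref{eq:split} to $p=p_i$ and $q=p_j$.
\begin{itemize}
\item If $i,j\in L$, it says that the factors of \eqref{eq:term} attached to this pair multiply to $1/W(p,q)$.
\item If $i\in L$ and $j\notin L$, then $q^\circ$ has colour $1$ and $p^\circ$ does not. Thus $W(p^\circ,q^\circ)=y(y+\hbar)$ and $W'(q^\circ,p')=y(y-\hbar)$, so $W(p,q)=W'(p^\circ,q')\,W(p',q')$.
\item If $i,j\notin L$, then $W(p^\circ,q^\circ)=1$ and the two factors $W'$ multiply to $g(y)$, so $W(p,q)=W(p',q')$.
\end{itemize}
In each case the pair contributes $1/W(p_i,p_j)$ to \eqref{eq:term}. Summing over $L$ and the colourings gives $Z_N(A)$.
\end{proof}

\end{document}
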